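\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{exam}[lem]{Example}
\newtheorem{prop}[lem]{Proposition}

\def\s{\sigma} \def\t{\tau} \def\th{\theta} \def\k{\kappa} \def\L{\Lambda}
\def\la{\langle} \def\ra{\rangle}
\def\ZZ{\mathbb{Z}} \def\FF{\mathbb{F}}
\def\MM{\mathcal{M}} \def\GG{\mathcal{G}} \def\KK{\mathcal{K}} \def\cF{\mathcal{F}}
\def\cA{\mathcal{A}} \def\cN{\mathcal{N}} \def\cZ{\mathcal{Z}}
\def\fm{\mathfrak{m}} \def\fn{\mathfrak{n}} \def\fq{\mathfrak{q}} \def\fg{\mathfrak{g}}
\def\fa{\mathfrak{a}} \def\fd{\mathfrak{d}} \def\fe{\mathfrak{e}} \def\fJ{\mathfrak{J}}
\def\bg{\mathbf{g}} \def\bd{\mathbf{d}} \def\bm{\mathbf{m}}
\def\Aut{\mathrm{Aut}} \def\PGL{\mathrm{PGL}} \def\SL{\mathrm{SL}} \def\ad{\mathrm{ad}\,}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\def\qed{\hfill $\Box$\medskip} \def\demo{\noindent{\bf Proof}\hskip10pt}

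\begin{document}

\begin{center}
{\bf\large Regular Cayley Maps of Powerful $p$-groups:\\ Classification by Linear Fractional Maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Regular Cayley maps are known for cyclic, dihedral and elementary abelian groups. We classify them for all powerful $p$-groups with $p\ge5$, a class containing the abelian and the metacyclic $p$-groups. Each map is determined by an ideal of $\ZZ[t,t^{-1}]$ and one integer, which measures curvature. The main step applies to maps with any odd number of vertices: if the half-turn about a vertex fixes no other vertex, then the map is given by linear fractional transformations over a finite commutative ring. It follows that metacyclic $p$-groups have regular Cayley maps whose automorphism groups have unbounded derived length.
\end{abstract}

\section{Introduction}

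All maps in this paper are finite, lie on closed orientable surfaces, and have a simple underlying graph with at least one edge. A map $\MM$ is {\it regular} if its group $G=\Aut(\MM)$ of orientation-preserving automorphisms is transitive on arcs. Then $G=\la\s,\ell\ra$, where $\s$ is the rotation about a vertex and $\ell$ reverses an incident edge, and we write $\MM=\MM(G;\s,\ell)$. The vertex stabiliser $C=\la\s\ra$ is core-free, and its order $k$ is the valency.

If a subgroup $A$ of $G$ is regular on vertices, then $\MM$ is a {\it regular Cayley map} of $A$. It is {\it balanced} if $A$ is normal in $G$. By Jajcay and \v Sir\'a\v n \cite{JS}, these maps correspond to the skew-morphisms of $A$ having a generating orbit closed under inverses.

Regular Cayley maps were classified for cyclic groups by Conder and Tucker \cite{CT}, for dihedral groups by Kov\'acs and Kwon \cite{KK}, and for elementary abelian groups by Du, Yu and Luo \cite{DYL}. For results on other abelian groups see \cite{Chen,CJT,He}, and for maps whose valency is coprime to $|A|$ see \cite{DGL}. The work on abelian groups rests on It\^o's theorem that $G$ is metabelian, and this tool is lost when $A$ is nonabelian. For $p$ odd, Yuan, Wang and Qu \cite{YWQ} showed that nonabelian metacyclic $p$-groups have no balanced regular Cayley maps.

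It is proved in \cite{DYL} that every regular Cayley map of an elementary abelian group has a normal vertex-regular subgroup, and is therefore affine. This suggests the following problem.

\medskip
{\it Classify the regular Cayley maps of a class of $p$-groups containing the abelian and the metacyclic ones. Are these maps still affine?}
\medskip

For $p$ odd, a $p$-group $A$ is {\it powerful} if $A'\le A^p$. Abelian and metacyclic $p$-groups are powerful. We solve the problem for powerful $p$-groups with $p\ge5$, and the answer to the question is no.

If $k$ is even, call $\t=\s^{k/2}$ the {\it half-turn}, and say that it is {\it isolated} if it fixes only one vertex. In that case the number of vertices is odd. Put $y=\ell\t$. The element $\s y\s^{-1}y$ factors uniquely in $G'$ as an element inverted by $\t$ times an element $h$ centralised by $\t$ (see Section 2). We call $h$ the {\it holonomy} of $\MM$.

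\begin{theorem}\label{main1}
Let $p\ge5$ and let $\MM$ be a regular Cayley map of a powerful $p$-group. Then the half-turn is isolated and $h\in\la x^p\ra$, where $x$ is the $p$-part of $\s$.
\end{theorem}

Let $R\neq0$ be a finite commutative ring of odd order. Take a unit $\th$ with $-1\in\la\th\ra$ and an element $\k$ such that $1-\k$ is a unit. Define elements of $\PGL(2,R)$ by
\begin{equation}\label{gen}
\s:z\mapsto\th z,\qquad \ell:z\mapsto\frac{1-z}{1-\k z}.
\end{equation}
Suppose that the stabiliser of $0$ in $G=\la\s,\ell\ra$ is $\la\s\ra$. Then we call $\cF(R,\th,\k)=\MM(G;\s,\ell)$ a {\it linear fractional map}. Its vertices form the orbit of $0$ on the projective line, and the neighbours of $0$ are $1,\th,\th^2,\dots$ in cyclic order.

\begin{theorem}\label{main2}
A regular map has an isolated half-turn if and only if it is isomorphic to a linear fractional map with an odd number of vertices.
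\end{theorem}

To name the maps without repetition, let $\cA=\ZZ[t,t^{-1}]$, with conjugation $\bar t=t^{-1}$. For integers $n$ and $e$ put
$$[n]=\frac{t^{2n}-1}{t^2-1},\qquad \k_e=-\frac{[e]}{t\,[e-1]}.$$
Let $I$ be a proper ideal of $\cA$ such that $R=\cA/I$ has $p$-power order. Let $\th=t+I$ have order $k=k'p^r$ with $p\nmid k'$. The pair $(I,e)$ is {\it admissible} if
\begin{enumerate}
\item[(A1)] $-1\in\la\th\ra$;
\item[(A2)] $0\le 2e<k$ and $pk'$ divides $2e$;
\item[(A3)] $(t^{2e}-1)\fq\subseteq I\subseteq\fq$ for some ideal $\fq=(p^m,\,t^2-at+1)$, where $a,m\in\ZZ$ and $m\ge0$.
\end{enumerate}

\begin{theorem}\label{main3}
Let $p\ge5$. The regular maps with a $p$-power number of vertices, an isolated half-turn and $h\in\la x^p\ra$ are exactly the maps
$$\MM(I,e)=\cF(R,\th,\k_e(\th)),\qquad (I,e)\ \hbox{admissible}.$$
Different pairs give nonisomorphic maps. The map $\MM(I,e)$ has vertex set $R$, valency $k$ and holonomy $\s^{2e}$. It is reflexible if and only if $\bar I=I$, and it has a normal vertex-regular subgroup if and only if $e=0$.
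\end{theorem}

It remains to decide for which groups $\MM(I,e)$ is a Cayley map. Put $\k=\k_e(\th)$. We shall see that $f(\th)^*=\k f(\th^{-1})$ is a well-defined operation on $R$. Let
$$\Theta=\{\xi\in\la\th\ra\mid(\xi-1)^2\in pR\},\qquad \fn=pR+\sum_{\xi\in\Theta}(\xi-1)R,\qquad \bm(a,u)=\mat{a/2}{u}{u^*}{-a/2}.$$
If $\k\in pR$, then $\exp\bm(a,u)$ is defined for $a\in\fn$, and $\log\xi$ for $\xi\in\Theta$ (see Section 6). A {\it twist} is an additive map $\lambda:R\to\fn$ such that, with $[u,v]_\lambda=\lambda(u)v-\lambda(v)u$, we have for all $u,v\in R$
\begin{enumerate}
\item[(T1)] $[u,v]_\lambda\in pR$;
\item[(T2)] $\lambda([u,v]_\lambda)=2(uv^*-u^*v)$;
\item[(T3)] $\exp\bm(\lambda(u),u)\in\Aut(\MM(I,e))$.
\end{enumerate}

\begin{theorem}\label{main4}
Let $p\ge5$. If $\k\notin pR$, then $\MM(I,e)$ has no powerful vertex-regular subgroup. If $\k\in pR$, then these subgroups are exactly the groups
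$$A_\lambda=\{\exp\bm(\lambda(u),u)\mid u\in R\},\qquad\lambda\hbox{ a twist}.$$
If $p\ge7$ or $e=0$, then {\rm(T3)} is equivalent to $\lambda(R)\subseteq\log\Theta$. The group $A_\lambda$ is metacyclic if and only if $|R/pR|\le p^2$.
\end{theorem}

Thus the regular Cayley maps of a powerful $p$-group $A$ are, each listed once, the maps $\MM(I,e)$ having a twist with $A_\lambda\cong A$. For metacyclic groups we deduce the following.

\begin{theorem}\label{main5}
Let $p\ge5$.
\begin{enumerate}
\item[\rm(1)] Every nontrivial metacyclic $p$-group has a regular Cayley map.
\item[\rm(2)] The group $\la a,b\mid a^{p^n}=b^{p^n}=1,\ bab^{-1}=a^{1+p}\ra$ has a regular Cayley map whose automorphism group has derived length at least $\log_2n$. For $n\ge5$ this map is not a balanced Cayley map of any group.
\item[\rm(3)] Let $n\ge2$ and let $m$ be the odd part of $p-1$. The nonabelian group of order $p^{n+1}$ and exponent $p^n$ has exactly $\frac13(p^{n-1}-1)((p-1)^2-m^2)$ regular Cayley maps up to map isomorphism.
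\end{enumerate}
\end{theorem}

We add three remarks.

(1) If $e=0$, then (A3) holds with $m=0$, $\k=0$, and the map is affine. If also $pR=0$, we recover the maps of \cite{DYL} for $p\ge5$. Ideals of polynomial rings were used for $t$-balanced maps of abelian groups by Chen \cite{Chen}.

(2) Theorem \ref{main1} is false for $p=3$ (Example \ref{three}), and we do not treat powerful $2$-groups or $3$-groups. Theorem \ref{main2} has no restriction on the odd primes involved.

(3) Regular maps with linear fractional groups over finite fields are classical \cite{Sah}. Our use of the elements inverted by $\t$ follows Glauberman \cite{Gl}. Formula (\ref{prod}) below is the addition law of the hyperbolic disc \cite{Un}, read over a ring. Lemma \ref{chief} is in the spirit of Kov\'acs and Wall \cite{KW}.

Section 2 contains preliminary results, and Theorems \ref{main1}--\ref{main5} are proved in Sections 3--7, respectively. We use the following notation.

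\medskip
{\it $\ZZ_p$: the $p$-adic integers;

$\gamma_i(K)$, $\Phi(K)$, $F(K)$: the lower central series, Frattini subgroup and Fitting subgroup of $K$;

$K^p$: the subgroup generated by the $p$-th powers;

$K^+$, $K^-$: the sets of elements of $K$ centralised and inverted by $\t$;

$Q$: the derived subgroup of $G=\Aut(\MM)$.}

\section{Preliminary Results}

Let $\t$ act on a group $K$ of odd order, or on an inverse limit of such groups. Every $g\in K$ is uniquely a product $g^-g^+$ with $g^\pm\in K^\pm$, where $g^-$ is the square root of $g(g^\t)^{-1}$. An equivariant epimorphism maps $K^\pm$ onto the corresponding sets of the image. We use this, and the other standard facts on coprime action, freely.

Suppose that $\MM$ has an odd number of vertices. Then $C$ contains a Sylow $2$-subgroup of $G$, so $k$ is even and $\ell$ is conjugate to $\t$. By the theorems of Burnside and Feit--Thompson, $G$ has a normal $2$-complement and is solvable. The $\s$-conjugates of the commutator $y=\ell\t$ generate a normal subgroup with cyclic quotient. So they generate $Q$, which has odd order, and $G=QC$. In particular, $Q$ acts trivially on any $G$-module on which $\t$ acts as $\pm1$.

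The vertices fixed by $\t$ are the cosets of $C$ in $C_G(\t)=Q^+C$. Hence
$$\hbox{the half-turn is isolated}\iff Q^+\le C.$$
In that case $h=(\s y\s^{-1}y)^+=\s^{2e}$ for some integer $e$. If $N$ is normal in $G$ and $NC\ne G$, then $G$ modulo the core of $NC$ defines a {\it quotient map} $\MM_N$. It inherits both the isolated half-turn and the relation $h=\s^{2e}$.

\begin{prop}\label{pg}
Let $p$ be odd and let $P$ be a finite $p$-group.
\begin{enumerate}
\item[\rm(1)] {\rm\cite[Ch.~2]{DDMS}} If $P$ is powerful, then every element of $P^p$ is a $p$-th power, and $g\mapsto g^p$ induces epimorphisms $P^{p^i}/P^{p^{i+1}}\to P^{p^{i+1}}/P^{p^{i+2}}$.
\item[\rm(2)] {\rm(Hall's collection formula)} $[\gamma_i(P)^p,P]\le\gamma_{i+1}(P)^p\gamma_{i+p}(P)$.
\item[\rm(3)] {\rm(Lazard; see \cite[Ch.~10]{Kh})} If $P$ has class less than $p$, then $P$ is functorially a Lie ring, whose multiples are the powers in $P$ and whose commuting pairs are those of $P$.
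\item[\rm(4)] {\rm\cite[III.11.4]{Hup}} $P$ is metacyclic if and only if $|P:P^p|\le p^2$.
\end{enumerate}
\end{prop}

\begin{prop}\label{bch}{\rm\cite[II, \S8]{Bou}}
The part of degree $n$ of $\log(e^Ue^V)$ is a combination of Lie monomials with coefficients of $p$-adic valuation at least $-(n-1)/(p-1)$.
\end{prop}

This bound is preserved under substitution, so it also holds for the logarithm of a group commutator.

Let $p$ be odd, and let $k'$ be even and prime to $p$. Consider the ring $\big(\ZZ_p[s]/(s^{k'/2}+1)\big)[[T]]$, with the conjugation that inverts $s$ and $1+T$. A {\it coefficient ring} $\L$ is a quotient of this ring by an ideal invariant under conjugation. Put $\th=s(1+T)$. The radical of $\L$ is $\fm=(p,T)$, and $\L/\fm=\FF_p[\th]$.

Given $\k=\bar\k$ with $1-\k$ a unit, let $\GG$ be the closed subgroup of $\PGL(2,\L)$ generated by the elements (\ref{gen}). Put
$$\bg(u)=\mat{1}{u}{\k\bar u}{1},\qquad\bd(\xi)=\mat{\xi}{0}{0}{1}.$$
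Then $\s=\bd(\th)$, $y=\bg(1)$ and $\s\bg(u)\s^{-1}=\bg(\th u)$. Whenever the denominators are units,
\begin{equation}\label{prod}
\bg(u)\bg(v)=\bg(u\oplus v)\,\bd\Big(\frac{1+\k u\bar v}{1+\k\bar uv}\Big),\qquad u\oplus v=\frac{u+v}{1+\k\bar uv}.
\end{equation}
Every element of $\GG$ has the form $\left(\begin{smallmatrix}\alpha&\beta\\ \k\bar\beta&\bar\alpha\end{smallmatrix}\right)\bd(\xi)$. If $\alpha$ is a unit, it equals $\bg(u)\bd(\xi')$, where $u$ is the image of $0$.

If $[e-1]$ is a unit at $t=\th$, then $\k=\k_e(\th)$ satisfies $\bar\k=\k$ and $1+\k\th=-\th^{2e-2}/[e-1]$. Hence
\begin{equation}\label{hol}
\frac{1+\k\th}{1+\k\bar\th}=\th^{2e}.
\end{equation}
By (\ref{prod}), applied to $\s y\s^{-1}y=\bg(\th)\bg(1)$, this says that the holonomy is $\s^{2e}$.

\begin{lem}\label{ideal}
Let $\KK$ be a closed subgroup of $\PGL(2,\L)$ normalised by $\s$. Let $\L_0=\fm$. If $\k\in T\L$, or if $\k\in\fm$ and $p\ge5$, we also allow $\L_0=\L$. Then $I=\{u\in\L_0\mid\bg(u)\in\KK\}$ is an ideal. Moreover $u\in I$ whenever $u\in\L_0$ and $\bg(u)\bd(\xi)\in\KK$.
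\end{lem}
\demo If $g=\bg(u)\bd(\xi)\in\KK$, then $\bg(u)^2=g(g^\t)^{-1}\in\KK$. As $\bg(u)$ is a pro-$p$ element, it lies in $\KK$. So the closed set $I$ is stable under $\oplus$, and under multiplication by $-1$, $\th$ and $1+T$.

Let $J$ be the ideal generated by $I$, and let $I_n$ be the image of $I\cap\fm^nJ$ in $\fm^nJ/\fm^{n+1}J$. Here $\oplus$ induces addition, so $I_n$ is a submodule, and $I_0=J/\fm J$.

Take $u\in I\cap\fm^nJ$. Since $(-u)\oplus(1+T)u\in Tu(1+\fm)$, the class of $Tu$ is in $I_{n+1}$. Next, with $\nu=\k u\bar u$,
$$\bg(u)^p=\bg(fu),\qquad f=\sum_j\binom p{2j+1}\nu^j\Big/\sum_j\binom p{2j}\nu^j.$$
In each of our cases $f\equiv p\pmod{T\L+\fm^2}$, so the class of $pu$ is in $I_{n+1}$ too. By induction, $I_n=\fm^nJ/\fm^{n+1}J$ for all $n$.

Any $w\in J$ can now be written as $u_0\oplus(u_1\oplus\cdots(u_n\oplus w_n)\cdots)$ with $u_i\in I$ and $w_n\in\fm^{n+1}J$. As $I$ is closed, $w\in I$.\qed

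\section{Structure of the Automorphism Group}

In this section we prove Theorem \ref{main1}. The first lemma is contained in work of Du, Tian and Li \cite{DTL}.

\begin{lem}\label{normal}
If $\MM$ has $p^n$ vertices with $p$ odd, then $G$ has a normal Sylow $p$-subgroup, and it contains $Q$.
\end{lem}
\demo Let $\bar G=G/O_p(G)$. Since $C$ contains a Hall $p'$-subgroup, $O_{p'}(\bar G)\le\bar C$. But $O_{p'}(\bar G)$ contains its own centraliser, so it equals $\bar C$. Thus $\bar C$ is normal and contains the conjugate $\bar\ell$ of $\bar\t$. So $\bar G=\bar C$ is a cyclic $p'$-group.\qed

Theorem \ref{main1} follows from the next lemma.

\begin{lem}\label{pow}
Let $p\ge5$, and let $A\le G$ be a powerful $p$-group regular on vertices. Put $P=QA$ and $C\cap P=\la x_1\ra$. Then $\gamma_3(P)\le P^p$ and $Q^+\le\la x_1^p\ra$.
\end{lem}
\demo The group $P$ is a normal $p$-subgroup of $G$, and $P=A\la x_1\ra=Q\la x_1\ra$. Put $W=P^p$ and $\bar P=P/W$. Then $\bar A$ is abelian, of index at most $p$ in $\bar P$.

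We claim that $\gamma_3(\bar P)=1$ and that $\bar Q$ is abelian. We may assume that $\bar P$ is nonabelian. If $\t$ normalised $\bar A$, it would centralise $\bar P/\bar A$. Since $Q$ is generated by inverted elements, this would give $\bar P=\bar Q\bar A=\bar A$. So $Z=\bar A\cap\bar A^\t$ is central of index $p^2$, and $\t$ is not scalar on $\bar P/Z$. Hence $\bar QZ/Z$ is cyclic, and the claim follows. Consequently $\t$ inverts $\bar Q$, so $Q^+\le W$ and $\bar P^+=\la\bar x_1\ra$.

Write $\gamma_i=\gamma_i(P)$. Proposition \ref{pg}(2) gives
$$\gamma_4\le[P^p,P]\le\gamma_2^p\gamma_{p+1},\qquad\gamma_5\le\gamma_3^p\gamma_{p+2}\le W^p\gamma_6.$$
So $P/W^p$ has class at most $4$, and we may regard it as a Lie ring $L$. Here $pL=W/W^p$ and $p^2L=0$. Thus $pL$ is abelian, which means that $W$ is powerful.

Since $L^+/pL^+=\bar P^+$, the element $x_1$ generates $L^+$, and $x_1^p$ generates $(W/W^p)^+$. By Proposition \ref{pg}(1), $x_1^{p^{i+1}}$ generates $(W^{p^i}/W^{p^{i+1}})^+$ for every $i$. Therefore $Q^+\le W^+=\la x_1^p\ra$.\qed

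\begin{exam}\label{three}
{\rm Let $G=\FF_3^3\rtimes S_3$, where $S_3$ permutes a basis $e_1,e_2,e_3$. Put $\s=e_3\,(1\,2)$ and $\ell=(1\,3)$. The vectors with coordinate sum zero, together with $e_3\,(1\,2\,3)$, generate a metacyclic group of order $27$ which complements $C$. The centraliser of $\t=(1\,2)$ has order $18$, so the half-turn fixes three vertices.}
\end{exam}

\section{Classification Theorem}

In this section we prove Theorem \ref{main2}. In Lemmas \ref{chief}--\ref{descend} the half-turn of $\MM$ is isolated. Let $D$ be the normal closure of $\s^2$, and put $K=Q\cap D$.

\begin{lem}\label{chief}
The group $K$ is nilpotent.
\end{lem}
\demo It suffices to show that each chief factor $W$ of $G$ below $Q$ is centralised by $Q$ or by $\s^2$. Suppose that $Q$ acts nontrivially. Then $\t\neq\pm1$ on $W$. As $Q^+\le C$, the space $W^+$ is spanned by one vector $w$, and $\s$ fixes $w$.

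Work in $G/C_G(W)$, and let $B$ be a minimal normal subgroup inside the image of $Q$. It is an elementary abelian $q$-group, $q\nmid 2|W|$, and $C_W(B)=0$. The group $B^+$ is cyclic and fixes $w$, so $B^-\ne1$.

For $1\ne b\in B^-$, the involution $\t$ pairs the nontrivial eigenspaces of $b$. So $[W,b]$ has dimension $2$, with basis $w,bw$. This plane $U$ is $B$-invariant, hence independent of $b$. Thus $U=[W,B^-]$, the group $B^-$ embeds in $\SL(U)$ and is cyclic, and $B^+$ centralises $U$.

Suppose that $B^+\ne1$. Then $|B|=q^2$, and $B^+$ is normalised by $C$ but not by $G$. So it has at least three conjugates, and we choose two of them, $B_1$ and $B_2$, different from $B^-$. Each $C_W(B_i)$ has dimension at least $2$ and meets $C_W(B^-)$ trivially, so it equals $U$. Then $U\le C_W(B)$, a contradiction.

Hence $B=\la b\ra$ and $W=U$. Comparing eigenvalues gives $\s b\s^{-1}=b^{\pm1}$. So $\s^2$ fixes both $w$ and $bw$.\qed

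Call $\MM$ {\it decomposable} if $N_1C\cap N_2C=C$ for two nontrivial normal subgroups $N_1,N_2$ of $G$.

\begin{lem}\label{types}
Suppose that $\MM$ is indecomposable. Then $F(G)$ is a $p$-group for an odd prime $p$. Write $\s=xs$, where $x$ is the $p$-part and $s$ the $p'$-part. Then one of the following holds:
\begin{enumerate}
\item[\rm(I)] $Q$ is a $p$-group and $C_Q(s^2)\le C$;
\item[\rm(II)] $s=\t$ and $x\in F(G)$.
\end{enumerate}
\end{lem}
\demo We have $O_2(G)\le C$, so $O_2(G)=1$. Let $p\ne q$ be primes. If $g\in O_p(G)$ equals $g'c$ with $g'\in O_q(G)$ and $c\in C$, then $g$ is the $p$-part of $c$. Hence $O_p(G)C\cap O_q(G)C=C$, and so $F(G)$ is a $p$-group. It contains $K$.

Put $\rho=s^2$ and $H=C_G(\rho)$. Since $[D,G]\le K$, the $p$-group $D_p=K\la x\ra$ is normal in $G$, and $D=D_p\la\rho\ra$. For the same reason the normaliser of $\la\rho\ra$ is $H$, so $G=D_pH$ by the Frattini argument. Thus $K_1=[D_p,\rho]\le Q$ is normal in $G$, and $G=K_1H$, $K_1=[K_1,\rho]$.

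Now $\rho$ centralises $K_1^+$ and has no fixed points on $K_1/K_1'$. So $\t$ inverts $K_1/K_1'$, and acts as $(-1)^n$ on the $n$-th lower central factor of $K_1$. Therefore $\rho$ is trivial on the even factors. Each odd factor after the first is a quotient of the tensor product of an even factor with $K_1/K_1'$, so $\rho$ has no fixed points on it. It follows that
\begin{equation}\label{meet}
C_{K_1}(\rho)\le C,\qquad K_1C\cap H=C.
\end{equation}

Let $Y$ be generated by $(Q\cap H)^-$. It is normal in $H=(Q\cap H)C$. We claim that the normal subgroup $Z=[K_1,Y]$ of $G$ is trivial. If not, take a chief factor $Z/Z_0$. The group $Q$ centralises $K_1/K_1'$, so it acts on $K_1$ as a $p$-group and centralises $Z/Z_0$. Commutation then gives a bilinear map $K_1/K_1'\times Y/Y'\to Z/Z_0$ whose values generate. As $\t$ inverts both arguments, $\t$ centralises $Z/Z_0$, and hence so does $\rho$. But $K_1=[K_1,\rho]$ and $[Y,\rho]=1$ give $[Z/Z_0,\rho]=Z/Z_0$, a contradiction.

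So $Y$ is normal in $G$, and (\ref{meet}) forces $Y=1$ or $K_1=1$. If $Y=1$, then $H=C$ and $Q=K_1$, which is (I). If $K_1=1$, then $\rho$ is central, so $\rho=1$ and (II) holds.\qed

Keep the hypotheses of Lemma \ref{types}, and choose $e$ with $h=\s^{2e}$. If $x=1$ in case (II), then every $e$ has this property, and we require $p\mid e$. We now attach to $\MM$ a coefficient ring $\L=O[[T]]$ with $\k=\k_e(\th)$.

In case (I), let $k'$ be the order of $s$. Let $O$ be the largest direct factor of $\ZZ_p[s]/(s^{k'/2}+1)$ in which $s^2-1$ is a unit. As $h$ is a $p$-element, $k'$ divides $2e$. Hence $[e]\in T\L$, the element $[e-1]=[e]-\th^{2e-2}$ is a unit, and $\k\in T\L$.

In case (II), let $O=\ZZ_p$ and $s=-1$. Let $N_G$ be the normal closure of $x$, so that $G=N_G\la y,\t\ra$. In $N_G/N_G'$, written additively, $\s y\s^{-1}y=xy^{-1}x^{-1}y$ becomes $x-y^{-1}\cdot x$. Taking the part fixed by $\t$, we obtain
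\begin{equation}\label{mu}
\tfrac12(y+y^{-1})\cdot x=\mu x,\qquad\mu=1-2e.
\end{equation}
Let $\zeta^{\pm1}$ be the roots of $t^2-2\mu t+1$ over $\FF_p$, and let $m$ be their order.

We claim that the $p'$-part of $y$ has order $m$. If $x=1$, then $m=1$ and $y\in F(G)$. Otherwise, by (\ref{mu}), the eigenvalues of $y$ on $N_G/\Phi(N_G)\neq0$ are among $\zeta^{\pm1}$. A $p'$-subgroup of $\la y\ra$ acting trivially there centralises $N_G$, so it is normal in $G$ and hence trivial. This proves the claim.

In particular $m$ is odd, so $\mu\not\equiv-1$ and $e\not\equiv1\pmod p$. Thus $[e-1]$ is a unit. Modulo $T$ we have $\k=e/(e-1)$ and $1-\k=1/(1-e)$, so $\GG$ is defined. The matrix $y$ has infinite order in $\PGL(2,\ZZ_p)$, since it is unipotent or has real eigenvalues of different absolute values. Modulo $\fm$ the ratio of its eigenvalues is $\zeta^{\pm1}$. So modulo $\fm$ it has order $m$ if $m>1$, and order $p$ if $m=1$.

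\begin{lem}\label{cover}
There is a continuous epimorphism $\pi:\GG\to G$ respecting $\s$ and $\ell$.
\end{lem}
\demo Let $E$ be the closed subgroup of $G\times\GG$ generated by $(\s,\s)$ and $(\ell,\ell)$. We use the names $\s,\t,x,s,y$ in $E$ as well, the second coordinate of $x$ being $\bd(1+T)$.

Let $E_1$ be the closed normal subgroup generated by $x$ and $y$. It is an inverse limit of groups of odd order. The elements of $E_1^+$ have first coordinate in $C$. Their second coordinate has unit diagonal entries and commutes with $\t$, so it is diagonal. Hence $E_1^+$ is abelian and centralised by $\s$. By (\ref{hol}), the relation $h=\s^{2e}$ holds in $E$.

Let $N_0$ be the kernel of $E\to\GG$, viewed as a normal subgroup of $G$. It suffices to prove that $N_0\cap E_1^-=1$. For then $N_0\cap E_1$ lies in $C$ and is trivial. As $E/E_1$ is cyclic, $N_0$ is then central, so it lies in $C$ and is trivial too.

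\medskip
{\it Case {\rm(I)}.} Here $E_1$ is a pro-$p$ group generated by $x$ and the elements $y_j=s^jys^{-j}$. Give $y_j$ weight $1$ and $x$ weight $2$. Let $E_n$ be the closed subgroup generated by the commutators of weight at least $n$, and let $L=\bigoplus L_n$, $L_n=E_n/E_{n+1}$, be the associated Lie algebra over $\ZZ_p$.

The involution $\t$ acts on $L_n$ as $(-1)^n$. So $L_{\rm even}$ is abelian and fixed by $s$. In both coordinates $s^2$ fixes no nontrivial element of $E_1^-$, so $s^2-1$ is invertible on $L_{\rm odd}$. Thus $L_{\rm odd}$ is an $O$-module. For $g=\s y\s^{-1}y$ we have, modulo $E_3$,
$$h^2\equiv gg^\t\equiv y_1y_0y_1^{-1}y_0^{-1}.$$
Therefore $[y_1,y_0]=4e\,x$ in $L$.

Put $\partial=\ad x$ and $M=O[\partial]y_0$. For $f\in O[\partial]$ let $\bar f$ be obtained by $s\mapsto s^{-1}$, $\partial\mapsto-\partial$. Then $[fu,v]=[u,\bar fv]$ for $u,v\in L_{\rm odd}$, and $\ad L_{\rm even}$ commutes with $s$ and $\partial$. Define
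$$\varphi(f)=[[y_0,fy_0],y_0]+M\in L_{\rm odd}/M.$$
Antisymmetry gives $\varphi(\bar f)=-\varphi(f)$. The Jacobi identity for $y_0$, $y_1$, $fy_0$, together with $[y_1,y_0]\in\ZZ_px$, gives $\varphi(s^{-1}f)=s\varphi(f)$. Hence
$$s^{-1}\varphi(f)=\varphi(sf)=-\varphi(s^{-1}\bar f)=-s\varphi(\bar f)=s\varphi(f),$$
and so $\varphi=0$. It follows that $[[M,M],M]\subseteq M$. Thus $M+[M,M]+\ZZ_px$ is a subalgebra containing the generators, and $L_{2i+1}=O\,\partial^iy_0$.

Let $\fJ$ be the ring of $2\times2$ matrices whose entries, except the upper right one, lie in $T\L$. The second coordinates of $y_j$ and $x$ lie in $1+\fJ$ and $1+\fJ^2$, so that of $E_n$ lies in $1+\fJ^n$. The coefficient of $T^i$ in the upper right entry defines an $O$-linear map $L_{2i+1}\to O$. It sends $\partial^iy_0$ to $1$, so it is injective.

An element of $N_0\cap E_1^-$ lying in $E_n$ therefore lies in $E_{n+1}$: by this injectivity if $n$ is odd, and by the action of $\t$ if $n$ is even. So it is trivial.

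\medskip
{\it Case {\rm(II)}.} Let $N$ be the closed normal subgroup of $E$ generated by $x$. It is a pro-$p$ group, and $W_i=\gamma_i(N)/\gamma_{i+1}(N)$ is a module for $y$ and $\t$. Put $c=\frac12(y+y^{-1})$ and $c'=\frac12(y-y^{-1})$. Then $c$ preserves $W_i^+$ and $W_i^-$, while $c'$ interchanges them. Also $c$ is invertible, since $y$ has odd order in every finite quotient.

The derivation of (\ref{mu}) is valid in $E$. So $W_1^+=\ZZ_px$ and $W_1^-=\ZZ_pz$, where $z=c'x$, and $y\cdot x=\mu x+z$. For $w\in W_i^+$ we have $[x,w]=0$ in $W_{i+1}$. Applying $y$ and taking the part inverted by $\t$ gives
$$\mu[x,c'w]+[z,cw]=0.$$
Hence $W_{i+1}^-=[x,W_i^-]+[z,W_i^+]=[x,W_i^-]$, and so $W_i^-=\ZZ_p(\ad x)^{i-1}z$.

The second coordinate of $\gamma_i(N)$ is trivial modulo $T^i$. The coefficient of $T^i$ in the upper right entry defines a homomorphism $W_i\to\ZZ_p$. For $i=1$ it sends $z$ to the unit $-1/(1-\k)\bmod T$, and it sends $(\ad x)^{i-1}z$ to the same unit. So it is injective on $W_i^-$, and $N_0\cap N^-=1$.

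Finally, the closure of $\la y\ra$ in $E$ is a quotient of $\ZZ/m\times\ZZ_p$, and its image in $\PGL(2,\ZZ_p)$ is isomorphic to this group. So it maps injectively to $\PGL(2,\ZZ_p)$. As $E_1$ is the product of $N$ and this closure, $N_0\cap E_1\le N$.\qed

\begin{lem}\label{descend}
We have $\MM\cong\cF(R,\th,\k_e(\th))$ for a finite quotient $R$ of $\L$.
\end{lem}
\demo Let $\KK=\ker\pi$. We first show that in case (II) the group $\KK$ is trivial modulo $\fm$. It suffices to check that the order of $y$ modulo $N_G$ is divisible by the order of the matrix $y$ modulo $\fm$. This is clear if $m>1$. If $m=1$, then $y$ is a $p$-element and we need $y\notin N_G$. Otherwise the $p$-group $N_G$ would be the normal closure of $x$ in itself, so $y\in\la x\ra$, which is absurd.

Apply Lemma \ref{ideal} with $\L_0=\L$ in case (I) and $\L_0=\fm$ in case (II). We obtain an ideal $I$ such that $\bg(u)\in\KK$ for $u\in I$, and every element of $\KK$ has the form $\bg(u)\bd(\xi)$ with $u\in I$.

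Let $H$ be the group of diagonal elements of $\GG$. Then $\pi(H)=C$, since $C_G(\t)=C$. The stabiliser in $\GG$ of the point $0$ of the projective line over $\L/I$ is $\KK H=\pi^{-1}(C)$. So $\GG$ acts on the orbit of $0$ as $G$ acts on the vertices.

Choose a finite quotient $R$ of $\L/I$ over which the points of this finite orbit stay distinct. The orbit contains $0$, $1$ and $-1$, and an element of $\PGL(2,R)$ fixing these points is trivial. Hence the image of $\GG$ in $\PGL(2,R)$ is $G$.\qed

\noindent{\bf Proof of Theorem \ref{main2}}\hskip10pt
Let the half-turn be isolated, and use induction on the number of vertices. Lemma \ref{descend} deals with indecomposable maps. If $N_1C\cap N_2C=C$ with $N_i\neq1$, then $\MM_{N_i}\cong\cF(R_i,\th_i,\k_i)$ by induction, and $G$ embeds in the product of the two automorphism groups. Let $R$ be the subring of $R_1\times R_2$ generated by $\th=(\th_1,\th_2)$ and $\k=(\k_1,\k_2)$. The stabiliser of $0$ is $N_1C\cap N_2C=C$, so $\MM\cong\cF(R,\th,\k)$.

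Conversely, let $\cF(R,\th,\k)$ have an odd number of vertices, and let $g\in Q^+$. Over each local factor of $R$, the matrix $g$ is diagonal or antidiagonal. As $g$ has odd order, it is diagonal. So $g$ fixes $0$ and lies in $C$.\qed

The same induction, with $e$ kept fixed, proves the following supplement.

\begin{lem}\label{supp}
Let $\MM$ have $p^n$ vertices, an isolated half-turn and holonomy $\s^{2e}$ with $p\mid e$. Then $\MM\cong\cF(R,\th,\k_e(\th))$, where $R=\ZZ[\th]$ has $p$-power order.
\end{lem}

\section{The Admissible Pairs}

In this section we prove Theorem \ref{main3}. Let $p\ge5$, and let $(I,e)$ satisfy (A1) and (A2). Then $\L=\cA/(I\cap\bar I)$ is a finite coefficient ring mapping onto $R$. In each residue field of $\L$ we have $\th^{2e}=1$ and $e=0$, and hence $[e]=0$. So $[e-1]$ is a unit, and $\k=\k_e(\th)\in\fm$.

Put $\cA_+=\ZZ[t+t^{-1}]$, so that $\cA=\cA_+\oplus t\cA_+$. Let $\L_+$ be the image of $\cA_+$ in $\L$, which is the fixed ring of conjugation. Put $\delta=\k(\th-\bar\th)$. By (\ref{hol}), $\th^{2e}-1$ is a unit multiple of $\delta$.

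\begin{lem}\label{group}
We have $\GG=\{\bg(u)\bd(\xi)\mid u\in\L,\ \xi\in U\la\th\ra\}$, where
$$U=\{(1+\varepsilon)/(1-\varepsilon)\mid\varepsilon\in\delta\L_+\}.$$
\end{lem}
\demo By Lemma \ref{ideal}, the elements $u$ with $\bg(u)\in\GG$ form an ideal, and it contains $1$. We have
$$\frac{1+\k w}{1+\k\bar w}=\frac{1+\varepsilon}{1-\varepsilon},\qquad\varepsilon=\frac{\k(w-\bar w)}{2+\k(w+\bar w)}\in\delta\L_+.$$
The value $\varepsilon=\delta b$ is attained at $w=(\th-\bar\th)b$. The set $U$ is a group, with the law $\varepsilon*\varepsilon'=(\varepsilon+\varepsilon')/(1+\varepsilon\varepsilon')$. Now apply (\ref{prod}).\qed

\begin{lem}\label{adm}
The stabiliser of $0$ in $\la\s,\ell\ra\le\PGL(2,R)$ is $\la\s\ra$ if and only if {\rm(A3)} holds. In that case $u^*=\k\bar u$ is well defined on $R$, the image $J$ of $\delta\L_+$ in $R$ is $\ZZ\delta$, and the image of $U$ is $\la\th^{2e}\ra$.
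\end{lem}
\demo By Lemma \ref{group}, the stabiliser is $\la\s\ra$ if and only if
\begin{enumerate}
\item[(i)] the image of $U$ in $R$ lies in $\la\th\ra$, and
\item[(ii)] $\k\bar u=0$ in $R$ for all $u\in I$.
\end{enumerate}

Let $\fq_+$ be the annihilator of $J$ in $\cA_+$. Put $S=\cA_+/\fq_+$, with radical $\mathfrak r$. Then $J\cong S$, and $\delta^2=\k^2(\th-\bar\th)^2$ acts on $J$ as an element of $\mathfrak r^2$. So the group $(J,*)$ maps onto the additive group of $S/(pS+\mathfrak r^2)$. If (i) holds, this group is cyclic, and therefore $S=\ZZ/p^m$ for some $m$.

Conversely, suppose that $S=\ZZ/p^m$. Then the $p$-fold $*$-sum of $\varepsilon$ is $p\varepsilon$ times a unit of $S$. By (\ref{hol}), $\th^{2e}$ corresponds to a generator of $J$, so it generates the image of $U$. Hence (i) holds if and only if $\fq_+=(p^m,t+t^{-1}-a)$ for some $m$ and $a$.

For $u=b_0+b_1t\in I$ with $b_i\in\cA_+$, we have $\k\bar u=\k(\bar u-u)=-\delta b_1$ in $R$. Applying this to $u$ and to $t^{-1}u$, we see that (ii) is equivalent to $I\subseteq\fq_+\cA$. So (i) and (ii) imply (A3) with $\fq=\fq_+\cA$.

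If (A3) holds for some $m$ and $a$, then $(p^m,t+t^{-1}-a)\subseteq\fq_+$. So $S$ is additively cyclic and $I\subseteq\fq_+\cA$, which gives (i) and (ii).\qed

\noindent{\bf Proof of Theorem \ref{main3}}\hskip10pt
For an admissible pair, $\MM(I,e)$ is defined by Lemma \ref{adm}, and its vertex set is $R$ by Lemma \ref{group}. Its half-turn is isolated by Theorem \ref{main2}, and its holonomy is $\s^{2e}\in\la x^p\ra$. Conversely, if $h\in\la x^p\ra$, then $h=\s^{2e}$ for a unique $e$ satisfying (A2). Lemmas \ref{supp} and \ref{adm} show that the map is some $\MM(I,e)$.

Suppose that $\MM(I,e)\cong\MM(I',e')$. The valency and holonomy give $e=e'$. Form $\GG$ over $\cA/(I\cap\bar I\cap I'\cap\bar I')$. By Lemma \ref{ideal} it contains every $\bg(u)$. Such an element fixes the base vertex of the first map exactly when $u\in I$, and that of the second exactly when $u\in I'$. So $I=I'$.

The mirror image of $\MM(I,e)$ is $\MM(\bar I,e)$, since $\bar\k_e=\k_e$. A normal vertex-regular subgroup has cyclic quotient, so it contains $h$, and this forces $h=1$. If $e=0$, the translations form such a subgroup.\qed

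\section{The Regular Subgroups}

In this section we prove Theorem \ref{main4}. Let $p\ge5$ and $\MM=\MM(I,e)$. By Section 5,
$$G=\{\bg(u)\bd(\xi)\mid u\in R,\ \xi\in\la\th\ra\},$$
where the lower left entry of $\bg(u)$ is $u^*$. The set $\Theta$ is a cyclic $p$-group, and $\fn^2\subseteq pR$. Put $P_0=\{\bg(u)\bd(\xi)\mid u\in R,\ \xi\in\Theta\}$.

\begin{lem}\label{small}
If $A$ is a powerful vertex-regular subgroup, then $\k\in pR$ and $A\le P_0$.
\end{lem}
\demo Use the notation of Lemma \ref{pow}, and write $x_1=\bd(\xi)$. Then $P$ consists of the elements $\bg(u)\bd(\xi^i)$. If $\xi=1$, then $h=1$ and $\k=0$, and we are done.

Otherwise we may take $\xi=\th^{2f}$ with $2f=k'p^j$ and $j<r$. Since $h\in\la x_1^p\ra$, the integer $pf$ divides $e$. So $[e]$ is divisible by $1+\xi+\dots+\xi^{p-1}$. With $\eta=\xi-1$, this gives $\k\in pR+\eta^{p-1}R$.

Modulo this ideal, $P$ becomes the group of all maps $z\mapsto\xi^iz+u$, and it has exponent $p$. By Lemma \ref{pow} it has class at most $2$, so $\eta^2\in pR+\eta^{p-1}R$. As $\eta$ is nilpotent and $p>3$, we get $\eta^2\in pR$, and then $\k\in pR$.\qed

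From now on let $\k\in pR$. Call a power series over $\mathbb Q$ {\it tame} if its coefficients in degree $n$ have valuation at least $-n/2$. A tame series can be evaluated at elements $pz_i$ of $pR$. After this substitution every nonconstant coefficient is divisible by $p$, so the value does not depend on the choice of the $z_i$.

Let $\fg$ be the nilpotent Lie ring of trace-zero matrices over $R$ with diagonal entries in $\fn$ and lower left entry in $pR$. Let $\Gamma\le\SL(2,R)$ consist of the matrices with diagonal entries in $1+\fn$ and lower left entry in $pR$. The group $\Gamma$ embeds in $\PGL(2,R)$, and $G\cap\Gamma=P_0$.

For $U,V\in\fg$ put $b(U,V)=\frac12{\rm tr}(UV)\in pR$. Then $U^2$ is the scalar $q(U)=b(U,U)$. For $g\in\Gamma$ let $g_0$ be its trace-zero part. The tame series in
$$\exp U=\cosh\sqrt q+\frac{\sinh\sqrt q}{\sqrt q}\,U\quad(q=q(U)),\qquad\log g=\psi(q(g_0))\,g_0,\quad\psi(q)=\frac{{\rm arsinh}\sqrt q}{\sqrt q},$$
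define inverse bijections between $\fg$ and $\Gamma$. We define $\log\xi$ by $\log\bd(\xi)=\bm(\log\xi,0)$.

The usual identities for $\exp$ and $\log$ are valid here. To see this, choose a monic $f\in I$ of degree $\dim R/pR$. Then $R$ is a quotient of the torsion-free ring $\ZZ_p[t]/(f)$, which has the same reduction modulo $p$. The matrices lift to this ring, and the series converge there.

Call a Lie subring $\fa$ {\it powerful} if $[\fa,\fa]\subseteq p\fa$.

\begin{lem}\label{lie}
The map $\exp$ induces a bijection from the powerful subrings of $\fg$ to the powerful subgroups of $\Gamma$. The Frattini quotient of $\exp\fa$ is $\fa/p\fa$, and $\exp\fa$ is abelian if and only if $\fa$ is.
\end{lem}
\demo Let $\fa$ be any additive subgroup of $\fg$, and put $\fd=[\fa,\fa]$. Let $\cN$ be the additive group of operators spanned by $p$ and $\ad\fa$. Let $\cZ$ be the unital subring of $R$ generated by all $z$ such that $pz=b(U,V)$ for some $U,V\in\fa$. Put $\fe=\sum_{j\ge1}\cZ\cN^j\fd$. We use two identities for trace-zero matrices:
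\begin{align}
[U,[V,W]]&=4b(U,V)W-4b(U,W)V,\label{id1}\\
4q(U)[V,W]&=[U,[U,[V,W]]]-[[U,V],[U,W]].\label{id2}
\end{align}

By (\ref{id1}), a Lie monomial in $U,V$ of degree $2j+2$ is $[U,V]$ times an integral form of degree $j$ in $q(U),q(V),b(U,V)$. One of degree $2j+3$ is a combination of $[U,[U,V]]$ and $[V,[U,V]]$ with such coefficients. In Proposition \ref{bch} the denominators in these degrees divide $p^{\lfloor(2j+1)/4\rfloor}$ and $p^{\lfloor(2j+2)/4\rfloor}$, respectively. So for $U,V\in\fa$,
\begin{equation}\label{cong}
\log(e^Ue^V)\equiv U+V+\tfrac12[U,V],\qquad\log(e^Ue^Ve^{-U}e^{-V})\equiv[U,V]\pmod\fe.
\end{equation}

We claim that $\fd\subseteq p\fa+\fe$ implies $\fe=p\fd$ and $\fd\subseteq p\fa$. By (\ref{id2}) and polarisation, $b(\fa,\fa)\fd\subseteq\cN^2\fd$. Hence $\cZ p\fd\subseteq p\fd+\cN\fe$. The hypothesis gives $\cZ[\fa,\fd]\subseteq\cZ p\fd+\cN\fe$. Therefore $\fe=p\fd+\cN\fe$, and by induction $\fe=p\fd+p\fe+\cN^j\fe$ for all $j$. As $\cN$ is nilpotent, $\fe=p\fd$. Then $\fd\subseteq p\fa+p\fd$, and iteration gives $\fd\subseteq p\fa$.

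Now let $\fa$ be a powerful subring. The claim and (\ref{cong}) show that $\exp\fa$ is a group, and that $\log$ induces an epimorphism onto $\fa/p\fa$ whose kernel consists of the $p$-th powers. So $\exp\fa$ is powerful, with Frattini quotient $\fa/p\fa$. By (\ref{cong}) it is abelian exactly when $\fd=p\fd$, that is, when $\fd=0$.

Conversely, let $A\le\Gamma$ be powerful, and let $\fa$ be the additive span of $\log A$. Commutators in $A$ are $p$-th powers, so (\ref{cong}) gives $\fd\subseteq p\fa+\fe$. By the claim, $\fa$ is a powerful subring. As $A$ covers the Frattini quotient of $\exp\fa$, the two groups are equal.\qed

\begin{lem}\label{logs}
If $g=\bg(u)\bd(\xi)\in P_0$, then $\log g=\bm(a,w)$, where $w$ is a unit multiple of $u$ and $(av)^*=-av^*$ for all $v\in R$. If $p\ge7$ or $e=0$, then $\log P_0=\{\bm(a,w)\mid a\in\log\Theta,\ w\in R\}$.
\end{lem}
\demo Put $\nu=uu^*$, $\beta=\frac12(\xi^{1/2}-\xi^{-1/2})$ and $u_1=\xi^{-1/2}u$. Scaling $g$ to determinant $1$, we find
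$$\log g=\Psi(\beta^2,\nu)\,\bm(2\beta,u_1),\qquad\Psi(B,\nu)=(1-\nu)^{-1/2}\,\psi\Big(\frac{B+\nu}{1-\nu}\Big).$$
The coefficients of $\Psi$ in degree $n$ have valuation at least $-2n/(p-1)$, so $\Psi$ is tame. Its value is a unit.

Call $c\in R$ {\it real} if $(cv)^*=cv^*$ for all $v$. The elements $\beta^2$ and $\nu$ come from $\L_+$, so they are real. If $c=pf(\th)$ is real, then $p(f(\th^{-1})-f(\th))$ annihilates $R^*=\{v^*\mid v\in R\}$. Hence the value of a tame series at real elements of $pR$ is real. Since $(\beta v)^*=-\beta v^*$, the first assertion follows, with $a=2\Psi\beta$ and $w=\Psi u_1$.

If $e=0$, then $\nu=0$ and $a=\log\xi$. Now let $p\ge7$. Then $\Psi(B,\nu)=\psi(B)+\nu\chi(B,\nu)$ with $\chi$ tame, so
$$a=\log\xi+2\chi(\beta^2,\nu)\,\nu\beta.$$
Here $\nu\beta\in J=\ZZ\delta$. The elements $\beta^2$ and $\nu$ act on $J$ as integers divisible by $p$, so $\chi(\beta^2,\nu)$ acts on $J$ as an integer. Thus $a\in\log\xi+J$.

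Finally, $\th^{2e}=(1+\varepsilon)/(1-\varepsilon)$ lies in $\Theta$, where $\varepsilon$ generates $J$. The same argument shows that $\log\th^{2e}=2\varepsilon(1+\varepsilon^2/3+\cdots)$ generates $J$. So $a\in\log\Theta$. This proves one inclusion, and the two sets have the same size.\qed

\noindent{\bf Proof of Theorem \ref{main4}}\hskip10pt
By Lemma \ref{small} we may assume that $\k\in pR$ and consider only subgroups of $P_0$. By Lemma \ref{lie}, the powerful ones are the groups $\exp\fa$, where $\fa\subseteq\log P_0$ is a powerful subring.

By Lemma \ref{logs}, $\exp\bm(a,w)$ fixes $0$ exactly when $w=0$. So $\exp\fa$ is vertex-regular if and only if $\fa=\{\bm(\lambda(u),u)\mid u\in R\}$ for an additive map $\lambda:R\to\fn$. The inclusion $\fa\subseteq\log P_0$ is (T3). For elements of $\log P_0$, Lemma \ref{logs} gives
$$[\bm(a,u),\bm(a',v)]=\bm\big(2(uv^*-u^*v),\ av-a'u\big).$$
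Hence the graph of $\lambda$ is a subring exactly when (T2) holds, and it is then powerful exactly when (T1) holds. The simpler form of (T3) comes from Lemma \ref{logs}. The last assertion follows from $A_\lambda/A_\lambda^p\cong R/pR$ and Proposition \ref{pg}(4).\qed

\section{Metacyclic Groups: Existence and Enumeration}

Let $p\ge5$. The three lemmas of this section prove Theorem \ref{main5}.

\begin{lem}
Every nontrivial metacyclic $p$-group $A$ is a vertex-regular subgroup of the automorphism group of some $\MM(I,0)$.
\end{lem}
\demo Write $A=\la a,b\mid a^{p^m}=1,\ b^{p^n}=a^{p^j},\ bab^{-1}=a^c\ra$, of order $p^{m+n}$. Here $c\equiv1\pmod p$ and $p^j(c-1)\equiv0\pmod{p^m}$. Let $V$ be the $\ZZ_p$-module generated by $\alpha$ and $\beta$, with the relations
$$p^m\alpha=0,\qquad(1+c+\dots+c^{p^n-1})\beta=p^j\alpha.$$
Then $|V|=p^{m+n}$. Moreover $c^{p^n}=1$ on $V$, since $c^{p^n}\equiv1\pmod{p^m}$ and $(c^{p^n}-1)\beta=(c-1)p^j\alpha=0$.

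The maps $z\mapsto z+\alpha$ and $z\mapsto cz+\beta$ satisfy the relations of $A$, and the second induces a full cycle on $V/\la\alpha\ra$. So $A$ acts regularly on $V$.

Identify $V$ with a ring $R=\ZZ/p^{m_1}\times\ZZ/p^{m_2}$. Put $\th=(\zeta c,\zeta^{-1}c)$, where $\zeta\in\ZZ_p$ is a primitive $(p-1)$-th root of unity. As $\zeta\not\equiv\zeta^{-1}\pmod p$, we have $R=\ZZ[\th]$. Both $-1$ and $c$ lie in $\la\th\ra$, so $A$ lies in the group of the corresponding map $\MM(I,0)$.\qed

The next maps are finite analogues of the hyperbolic plane, on which the group of upper triangular matrices acts regularly.

\begin{lem}
Theorem {\rm\ref{main5}(2)} holds.
\end{lem}
\demo Let $K_i$ be the kernel of reduction modulo $p^i$ in $\PGL(2,\ZZ/p^{n+1})$. We use the standard facts that $\Phi(K_1)=K_2$, that $K_i'=K_{2i}$, and that the centraliser of $K_1$ is $K_n$.

Let $C=\la\s\ra$ be the image of the unit group of the unramified quadratic extension of $\ZZ/p^{n+1}$. It is cyclic of order $(p+1)p^n$, and we let $\t$ be its involution. As a $C$-module, $K_1/K_2$ is the sum of the line covered by $C\cap K_1$ and an irreducible plane inverted by $\t$. Choose $y\in K_1^-\setminus K_2$ and put $\ell=y\t$. Then $\la\s,\ell\ra=K_1C$.

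The transformations $a:z\mapsto z+p$ and $b:z\mapsto(1+p)z$ generate the group $A$ of the theorem. It has order $p^{2n}$ and meets $C$ trivially, so $K_1C=AC$.

An element of the core of $C$ commutes with $\t$ and with $y\t y^{-1}=y^2\t$. So it commutes with $y$, is central in $K_1C$, and lies in $K_n$. Factoring out the core gives a regular Cayley map of $A$ whose group has $K_1/K_n$ as a section. This section has derived length $\lceil\log_2n\rceil$.

If the map has a normal vertex-regular subgroup, then it is affine by Theorems \ref{main1} and \ref{main3}, so its group is metabelian. This is impossible for $n\ge5$.\qed

\begin{lem}
Theorem {\rm\ref{main5}(3)} holds.
\end{lem}
\demo The map $\exp$ preserves orders. So, by Lemma \ref{lie}, we must count the admissible pairs with $R\cong\ZZ/p^n\oplus\ZZ/p$ additively which have a twist with nonzero bracket.

Write $R=\ZZ1\oplus\ZZ\beta$ with $p\beta=0$. The bracket is determined by $[1,\beta]_\lambda$, which lies in $p^{n-1}R$ by (T1). Since $p^{n-1}\fn=0$, the left side of (T2) vanishes. Thus (T2) says that $\delta=0$, that is, $e=0$.

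The group $\Theta$ is generated by the $p$-part $\th_p$ of $\th$. Put $\varepsilon=\log\th_p$. We need an additive map $\lambda:R\to\ZZ\varepsilon$ with
$$0\ne\lambda(1)\beta-\lambda(\beta)\in pR.$$
If $\ZZ\varepsilon\cap pR\ne0$, take $\lambda(1)=0$ and $\lambda(\beta)=p^{n-1}$. If $\varepsilon=0$, there is no such map. In the remaining case $p\varepsilon=0$ and we may take $\beta=\varepsilon$. Then $\lambda$ exists if and only if $\varepsilon^2\neq0$.

Let $\zeta_1,\zeta_2\in\FF_p^*$ be the eigenvalues of $\th$ on $R/pR$, where $\zeta_1$ is its eigenvalue on $p^{n-1}R$. We count the ideals $I$ for a given pair $(\zeta_1,\zeta_2)$.

If $\zeta_1\ne\zeta_2$, then $R=\ZZ/p^n\times\FF_p$, and there are $p^{n-1}$ choices of $\th$. Here $\varepsilon\in pR$, so only the choice with $\th_p=1$ fails.

If $\zeta_1=\zeta_2$, then
$$I=\big(p^n,\ p(t-z),\ (t-z)^2-\alpha p^{n-1}\big),$$
where $z$ is a lift of $\zeta_1$, determined modulo $p^{n-1}$, and $\alpha\in\FF_p$. This again gives $p^{n-1}$ ideals. We have $p\varepsilon=0$ exactly when $z$ can be taken to be a $(p-1)$-th root of unity, and then $\varepsilon$ is a unit multiple of $\th-z$. So only this $z$ together with $\alpha=0$ fails.

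Finally, (A1) says that the orders of $\zeta_1$ and $\zeta_2$ have the same $2$-part, greater than $1$. If $p-1=2^vm$, the number of such ordered pairs is
$$\sum_{j=1}^v(2^{j-1}m)^2=\frac{(p-1)^2-m^2}{3},$$
and each pair contributes $p^{n-1}-1$ maps.\qed

\end{document}
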